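# A Unique Extraction of Pion Quark and Gluon Generalized Parton Distributions with Free Transverse Shape and Profile

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an extraction of the zero-skewness pion generalized parton distributions (GPDs) whose solution is provably unique. Recent neural-network (NN) fits use a parton distribution function (PDF) and one form factor (FF) per parton species. We show that these inputs leave the correlation between $x$ and $t$ undetermined. We then consider GPDs of the scaling form $q(x)\Phi(tf(x))$, in which both the transverse shape $\Phi$ and the profile $f$ are unknown. We prove that the PDF and two FFs determine both functions, for NN profiles of any depth and width. For a fixed architecture, finitely many momentum transfers suffice, and the solution is Hölder stable. If the two FFs differ by a rescaling of $t$, as monopoles do, the transverse radius follows without any fit from an explicit series, within sharp bounds. For pion inputs these bounds are $-24\%$ and $+26\%$ at every $x$. If gluons have the same shape, their gravitational FF fixes the gluon GPD, with no rescaling of the gluon PDF. The scaling form is an assumption, which we do not derive from quantum chromodynamics (QCD).

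## I. INTRODUCTION

A basic question about the structure of a hadron is how the transverse position of a parton depends on its momentum fraction $x$. GPDs contain the answer [1]. At zero skewness, their Fourier transform in the momentum transfer is the parton density in impact-parameter space [2]. PDFs and FFs give only projections of this density.

The pion is the simplest case, since it has one unpolarized GPD per parton species. Its PDFs are known from global analyses [3, 4], and its electromagnetic FF has been measured over a wide range. Lattice QCD supplies gravitational FFs [5] and information on the valence GPD itself [6].

Existing determinations fill the remaining gap with an ansatz. The MMGPDs Collaboration, following Ref. [7], fixes a Gaussian transverse shape and fits an $x$-dependent width with two parameters [8, 9]. A related fit is given in Ref. [10]. Models with factorized wave functions instead fix the width to be proportional to $1-x$ and let the shape vary [11]. The latest comparison finds that the radii of Refs. [8] and [10] disagree beyond the quoted bands for $x\gtrsim0.2$ [9].

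NNs offer a way to relax such choices [12, 13]. Puhan, Sharma and Kumar [12] multiply the PDF by a network in $(x,t)$. They train it on the electromagnetic FF for quarks and on the gravitational FF for gluons. A flexible fit need not have a unique solution, however, as is known from shadow GPDs in Compton scattering [14].

In this work we leave both the shape and the width free and still obtain uniqueness. To our knowledge, no such result was available for GPDs. The unknown shape is removed by comparing two FFs. A similar elimination underlies the identification of duration models [15]. The one-FF problem with a known shape is a form of unlinked monotone regression [16].

Section II defines the class of GPDs and exhibits the ambiguity of one-FF fits. Section III establishes uniqueness and stability. Section IV gives the explicit solution and evaluates it for the pion, and Sec. V concludes. Technical proofs are in the Appendix.

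## II. METHODOLOGY

Let $H(x,t)$ be the valence $u$-quark GPD of the $\pi^+$ at zero skewness. We take $q(x)=H(x,0)$ to be continuous and positive on $(0,1)$, with unit integral. The two FFs are

$$
F(t)=\int_0^1dx\,H(x,t),\qquad A(t)=\int_0^1dx\,w(x)H(x,t),\tag{1}
$$

where $w$ is continuous and strictly increasing on $[0,1]$. The choice $w=x$ gives the valence gravitational FF, and $w=x^2$ gives the FF of the local spin-3 operator. In both cases $A(t)/A(0)$ is independent of the factorization scale, because nonsinglet moments evolve multiplicatively.

We make two assumptions at one reference scale.

**Scaling.** The impact-parameter density is positive and depends on $x$ only through its normalization and width. That is, $b^2=4f(x)Y$, where $f>0$ and $Y\ge0$ is a random variable independent of $x$ with $\mathbb E Y=1$. Equivalently,

$$
H(x,t)=q(x)\,\Phi\big(tf(x)\big),\qquad \Phi(z)=\mathbb E\,J_0\big(2\sqrt{-zY}\big).\tag{2}
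$$

The mean squared impact parameter at fixed $x$ is $B(x)=4f(x)$. Its average over $x$ is $\langle b^2\rangle_\pi=\frac23r_\pi^2$.

**Finite range.** For some $\kappa>0$, $\langle e^{\kappa b}\rangle<\infty$. For a positive density this says that $F$ is analytic at $t=0$, as the mass gap requires.

We call such an $H$ a *scaling GPD*. The class contains the ansatz of Refs. [7–9], where $\Phi(z)=e^z$, and that of Ref. [11], where $f\propto(1-x)^2$.

By the finite range, $F$, $A$ and $\Phi$ are analytic near the whole negative axis, including the origin. Data on any spacelike interval therefore fix the Taylor coefficients $F_s$ and $A_s$ at $t=0$. Expanding $J_0$ gives

$$
F_s=\frac{\mathbb E Y^s}{(s!)^2}\,Z(s),\qquad A_s=\frac{\mathbb E Y^s}{(s!)^2}\,W(s),\tag{3}
$$

$$
Z(s)=\int_0^1dx\,q f^s,\qquad W(s)=\int_0^1dx\,w\,q f^s .
$$

The shape cancels in the ratio:

$$
A_s/F_s=W(s)/Z(s),\qquad s=0,1,2,\dots\tag{4}
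$$

Before using this relation, we show that one FF is not enough. Let $Q(x)=\int_0^xq$ and $u(x)=-\ln Q(x)$. With the Mittag-Leffler function $E_\eta(z)=\sum_n z^n/\Gamma(1+\eta n)$, define

$$
H_\eta(x,t)=q(x)\,E_\eta\!\left(t\,u(x)^\eta/m^2\right),\qquad 0<\eta\le1.\tag{5}
$$

The function $E_\eta(-y)$ is the Laplace transform of a probability measure on $[0,\infty)$ [17]. Each $H_\eta$ is thus a scaling GPD whose shape is a mixture of Gaussians. Since $q\,dx=e^{-u}|du|$, termwise integration and analytic continuation give

$$
\int_0^1dx\,H_\eta(x,t)=\frac1{1-t/m^2}\qquad\text{for every }\eta .\tag{6}
$$

All these GPDs have the same PDF and the same FF. They therefore have the same $\chi^2$ in the fit of Ref. [12].

The differences between them are large. Take the PDF of Sec. IV, $m=m_\rho$, $x=0.7$ and $t=-1\ \mathrm{GeV}^2$. Then $H_\eta/q$ runs from $0.38$ at $\eta\to0$ to $0.90$ at $\eta=1$. The same construction applies to $xg(x)$ and the gluon FF $A_g(t)$. Bands obtained by varying the input PDF do not measure this freedom.

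Some restriction on the dependence on $x$ and $t$ is also unavoidable. Let $\chi(x)$ be bounded and orthogonal to $1,x,\dots,x^{N-1}$ with weight $q$, and let $\psi(0)=0$. Adding $q(x)\chi(x)\psi(t)$ to $H$ changes neither the PDF nor the first $N$ moments.

## III. NEURAL-NETWORK FITTING

We call a profile *tame* if it is definable in the real field with exponentiation. This includes every finite expression built from arithmetic operations, $\exp$, $\ln$, real powers and maxima. In particular, it includes every feed-forward network in $x$ and $\ln x$ with SiLU, sigmoid, tanh or ReLU activations.

We need one property, which follows from Wilkie's theorem and the monotonicity theorem [18]. For a tame function, $(0,1)$ splits into finitely many intervals, on each of which the function is constant or strictly monotone. The ratio of two tame profiles is tame.

We allow two types of profile:

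- **Type (a):** $f$ is continuous and strictly decreasing.
- **Type (b):** $f$ is real-analytic on $(0,1)$, bounded on each $[\delta,1)$, and tends to infinity as $x\to0$.

Type (b) covers Regge behavior and needs no monotonicity.

**Theorem 1.** *Let two scaling GPDs have the same PDF and tame profiles of the same type. If their FFs $F$ and $A$ agree on some spacelike interval, the GPDs agree for all $x$ and all $t\le0$.*

*Proof.* By Eq. (4), $W_1(s)Z_2(s)=W_2(s)Z_1(s)$ for every integer $s\ge0$. The Lemma in Appendix A shows that this forces $f_1/f_2$ to be constant. Since $\mathbb EY_i=1$, Eq. (3) at $s=1$ gives $Z_1(1)=Z_2(1)$, so $f_1=f_2$. Equation (3) then gives $\mathbb EY_1^s=\mathbb EY_2^s$ for all $s$, and analyticity gives $\Phi_1=\Phi_2$. ∎

The theorem places no parametric restriction on the shape, and the two networks may have different architectures. Equation (5) shows that the second FF cannot be omitted. Appendix C shows that tameness cannot be omitted either.

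An architecture to which the theorem applies for all values of the weights is

$$
f(x)=(1-x)^\gamma\,\ln(e/x)\,e^{\mathrm{NN}(x)},\qquad
\Phi(z)=\sum_{j=1}^Jc_j\,e^{a_jz}J_0\big(2\sqrt{-d_jz}\big).\tag{7}
$$

Here NN is any SiLU network, $\gamma,a_j,c_j>0$, $d_j\ge0$ and $\sum_jc_j=1$. Each term of $\Phi$ is a Gaussian smeared over a ring. The normalization $\mathbb EY=1$ can be restored by rescaling $f$.

The forward limit, the charge and positivity in impact-parameter space all hold exactly. The loss is therefore just $\chi_F^2+\chi_A^2$, with no penalty terms.

**Theorem 2.** *Let $q(x)\le C_0x^{a-1}$ with $a>0$. Fix the architecture (7), a compact box of parameters and a compact spacelike interval $I$. There are points $t_1,\dots,t_N\in I$ and constants $C,\nu>0$ such that any two members of the family satisfy*

$$
\int_I dt\int_0^1dx\,\frac{(H-\tilde H)^2}{q}\le C\left[\sum_{i=1}^N\Big\{\big(F-\tilde F\big)^2+\big(A-\tilde A\big)^2\Big\}_{t=t_i}\right]^{\nu}.\tag{8}
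$$

The proof is in Appendix B. If the true GPD lies in the family, the best fit converges to it at a power rate as the errors at these points decrease. The result does not depend on which global minimum the optimizer finds.

## IV. RESULTS AND DISCUSSIONS

### A. Explicit solution

We now take $w=x$. The measured electromagnetic FF and the lattice gravitational FFs are both close to monopoles [5, 19]. Two monopoles obey

$$
A(t)=\langle x\rangle\,F(t/k),\tag{9}
$$

where $k>1$ is the ratio of their squared masses. We use only Eq. (9), and do not need the monopole form itself.

Define $Q_2(x)=\int_0^xy\,q(y)\,dy/\langle x\rangle$, and define a map $T$ by

$$
Q_2(Tx)=Q(x).\tag{10}
$$

This map depends only on the PDF. Since $Q_2<Q$ on $(0,1)$, it is an increasing bijection with $Tx>x$. Its iterates $T^nx$ tend to $1$ as $n\to\infty$ and to $0$ as $n\to-\infty$. We set

$$
S(x)=\sum_{n=-\infty}^{\infty}k^{-n}Q(T^nx).\tag{11}
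$$

The terms with $n\to\infty$ decrease geometrically. Those with $n\to-\infty$ decrease faster, because $Q(T^{-1}x)=Q_2(x)\le xQ(x)/\langle x\rangle$. Hence $S$ is continuous and strictly increasing, and $S(Tx)=kS(x)$.

**Theorem 3.** *A scaling GPD with a profile of type (a), tame or not, satisfies Eq. (9) if and only if*

$$
B(Tx)=B(x)/k .\tag{12}
$$

*The function*

$$
B_*(x)=\frac{\langle b^2\rangle_\pi}{S(x)\,\ln k}\tag{13}
$$

*is a decreasing solution of Eq. (12) with the correct charge radius. Every decreasing solution with that radius obeys*

$$
\frac{\ln k}{k-1}\le\frac{B(x)}{B_*(x)}\le\frac{k\ln k}{k-1},\tag{14}
$$

*and $B/B_*$ has mean one with respect to $\ln S$ on every interval $[x,Tx]$. The constants in Eq. (14) are the best possible for solutions of Eq. (12).*

*Proof.* Let $X$ and $X_2$ have distribution functions $Q$ and $Q_2$. By Eq. (3), Eq. (9) says that $f(X_2)$ and $f(X)/k$ have the same moments. The finite range gives $\sqrt f$ a finite exponential moment, so these moments determine the distributions.

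By Eq. (10), $X_2$ is distributed as $TX$. Thus Eq. (9) holds exactly when $f(TX)$ and $f(X)/k$ have the same distribution. Two continuous decreasing functions of $X$ with the same distribution are equal. This proves the equivalence with Eq. (12).

Next, cut $(0,1)$ at the points $T^nx$ and use Eq. (12) on each piece:

$$
\langle b^2\rangle_\pi=\int_0^1B\,dQ=\sum_nk^{-n}\int_x^{Tx}B(y)\,dQ(T^ny)=\int_x^{Tx}B\,dS .\tag{15}
$$

Since $\int_x^{Tx}dS/S=\ln k$, Eq. (15) shows that $B_*$ is correctly normalized. It also gives the statement about the mean.

On $[x,Tx]$ we have $B(x)/k\le B\le B(x)$ and $\int dS=(k-1)S(x)$. Inserting these into Eq. (15) gives Eq. (14).

Finally, any continuous decreasing function on $[x,Tx]$ that falls by a factor $k$ extends to a solution. Placing nearly all of the fall at one end or the other approaches the two bounds. ∎

Equation (12) is Schröder's equation, and series solutions of such equations are classical [20]. Its appearance here fixes the radius from the PDF, $r_\pi$ and $k$, with no knowledge of the shape.

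Once the profile is specified, Eq. (3) gives the GPD:

$$
H(x,t)=q(x)\sum_{s\ge0}F_s\,t^s\,\frac{B(x)^s}{\int_0^1 qB^s\,dy},\tag{16}
$$

continued analytically to all $t\le0$. Every solution also satisfies

$$
\frac{H(Tx,t)}{q(Tx)}=\frac{H(x,t/k)}{q(x)} .\tag{17}
$$

The bounds in Eq. (14) are approached by staircase profiles. A smooth profile can lie far closer to $B_*$. In the solvable example of Appendix C, the two differ by about $10^{-4}$.

Equation (9) can be relaxed. Suppose $A(t)/\langle x\rangle$ is an average of $F(t/k)$ over $k\in[k_-,k_+]$, with $k_->1$. This holds if $F$ is a monopole and $A$ is a positive sum of poles in the corresponding mass range.

The same moment argument shows that $f(TX)$ is distributed as $f(X)/k$, with $k$ now random and independent of $X$. Comparing quantiles gives $k_-\le B(x)/B(Tx)\le k_+$. With $\Delta_n=Q(T^{n+1}x)-Q(T^nx)$, summing over the pieces as before yields

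$$
\sum_n\Delta_n\min_\pm k_\pm^{-n-1}\le\frac{\langle b^2\rangle_\pi}{B(x)}\le\sum_n\Delta_n\max_\pm k_\pm^{-n}.\tag{18}
$$

### B. Gluons

Theorem 1 applies to the gluon GPD, with $q$ replaced by the normalized $xg$, once its spin-4 FF is available in addition to $A_g$. Until then, we add the assumption that gluons and valence quarks have the same shape:

$$
H_g(x,t)=xg(x)\,\Phi\big(tf_g(x)\big),
$$

with $f_g$ of type (a) and finite range.

The quark sector has already fixed all $\mathbb EY^s$. By Eq. (3), $A_g(t)/A_g(0)$ then fixes every moment of $f_g$, and hence its distribution. A continuous decreasing function is determined by its distribution, so $H_g$ is unique.

Let $Q_g(x)$ be the fraction of the gluon momentum carried below $x$. If $A_g(t)/A_g(0)=F(t/k_g)$ and $f$ is of type (a), matching quantiles gives

$$
B_g(x^g)=B(x)/k_g\qquad\text{when}\qquad Q_g(x^g)=Q(x).\tag{19}
$$

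The bounds (14) carry over unchanged. Only the normalized FF enters, so the momentum sum rule of the input PDFs is preserved. Reference [12] instead multiplies the gluon PDFs by 1.46 and 2.07.

### C. Pion radii

We use the minimal xFitter fit at $\mu^2=1.9\ \mathrm{GeV}^2$ [4], rounding its large-$x$ valence exponent $0.95(3)$ to one. Then $q=\frac{21}{16}x^{-1/4}(1-x)$ and $\langle x\rangle=3/11$, and

$$
Q=\tfrac14x^{3/4}(7-3x),\qquad Q_2=\tfrac14x^{7/4}(11-7x),\qquad Q_g=1-(1-x)^4 .\tag{20}
$$

The radius $r_\pi=0.659$ fm [21] gives $\langle b^2\rangle_\pi=0.2895\ \mathrm{fm}^2$.

The total gravitational FF on the lattice is described by a monopole of mass $1.27(4)$ GeV, consistent with $f_2(1270)$ dominance [19]. We assign this mass to both the valence and the gluon part, so that $k_g=k$. The $\rho$ mass for $F$ then gives $k\simeq2.7$. The mass $\sqrt6/r_\pi$ gives $k\simeq3.0$.

Table I lists the points $x_n=T^n(0.1)$. The further terms needed in Eq. (11) are $Q(x_{-2})=5.6\times10^{-4}$, $Q(x_5)=0.996$ and $Q(x_n)\simeq1$ for $n\ge6$. They give $S(0.1)=0.860$ for $k=2.7$ and $S(0.1)=0.804$ for $k=3.0$. All entries are direct evaluations of Eqs. (10)–(14) and (19).

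**Table I.** Root-mean-square impact parameter $b_*=\sqrt{B_*}$ in fm. The allowed range is Eq. (14) for $k=2.7$ and excludes input errors. The last two columns refer to gluons, with $k_g=k=2.7$.

| $n$ | $x_n$ | $Q(x_n)$ | $b_*$ ($k=2.7$) | Allowed range | $b_*$ ($k=3.0$) | $x_n^g$ | $b_*^g$ |
|---|---|---|---|---|---|---|---|
| −1 | 0.0078 | 0.0458 | 0.957 | 0.731–1.202 | 0.992 | 0.012 | 0.582 |
| 0 | 0.100 | 0.2979 | 0.582 | 0.445–0.731 | 0.573 | 0.085 | 0.354 |
| 1 | 0.320 | 0.6422 | 0.354 | 0.271–0.445 | 0.331 | 0.23 | 0.216 |
| 2 | 0.560 | 0.8612 | 0.216 | 0.165–0.271 | 0.191 | 0.39 | 0.131 |
| 3 | 0.742 | 0.9542 | 0.131 | 0.100–0.165 | 0.110 | 0.54 | 0.080 |
| 4 | 0.857 | 0.9862 | 0.080 | 0.061–0.100 | 0.064 | 0.66 | 0.049 |

At $x=0.1$, $0.3$ and $0.7$, Eq. (13) with $k=2.7$ gives $0.58$, $0.37$ and $0.15$ fm. The Gaussian fit of Ref. [9] finds $0.585$, $0.363$ and $0.159$ fm, using a different PDF at $\mu^2=4\ \mathrm{GeV}^2$. Our values assume neither a Gaussian shape nor a form for the profile.

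Equation (12) excludes a radius that levels off at large $x$, the behavior that Ref. [9] reports for the fit of Ref. [10]. It also excludes a $t$ dependence that is nearly independent of $x$.

Equation (17) gives a direct lattice test of our assumptions. For $k=2.7$, the ratio $H/q$ must take the same value at $(x,-t/\mathrm{GeV}^2)=(0.10,\,0.137)$, $(0.32,\,0.37)$ and $(0.56,\,1.0)$.

## V. CONCLUSION

A PDF and one FF do not determine the pion GPD, even when positivity and scaling are imposed. For tame scaling GPDs, a second FF determines both the transverse shape and its dependence on $x$. The corresponding NN fit has a unique and stable solution.

When the two FFs are related by a rescaling of $t$, the radius is given by an explicit series within sharp bounds. A common shape extends the result to gluons.

These conclusions have limits. Scaling is assumed at one scale and is generally not preserved by evolution. We have not trained the architecture (7), and the constants in Theorem 2 are not explicit. Table I relies on Eq. (9) and on a common pole mass, both of which are approximations. We have also not shown that Eq. (16) yields a positive shape for every prescribed $F$. A violation of positivity there would rule out the corresponding profile.

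The natural next step is a joint fit of Eq. (7) to the electromagnetic data and a lattice valence moment. The spin-4 gluon FF would remove the need for a common shape.

## APPENDIX

### A. The ratio $W/Z$ determines the profile

**Lemma.** *Let $f_1,f_2$ be tame profiles of the same type, with finite $Z_i(s)$ for all $s\ge0$. If $h=f_1/f_2$ is not constant, then $D(s)=W_1Z_2-W_2Z_1$ is nonzero for all large $s$.*

*Proof.* Antisymmetrizing the double integral gives

$$
D(s)=\iint_{x<y}dx\,dy\;q(x)q(y)\,[w(y)-w(x)]\,f_2(x)^sf_2(y)^s\,[h(y)^s-h(x)^s].\tag{A1}
$$

The function $h$ is continuous and tame. Take $\delta<1$ inside the first interval on which it is strictly monotone. Then $h$ is monotone and nonconstant on $(0,\delta)$. Exchanging the labels if necessary, we may assume that it is nondecreasing there.

Choose $c<\delta$ such that $h$ is nonconstant on $(0,c)$ and

$$
L\equiv\inf_{(0,c]}f_2\;>\;M\equiv\sup_{[\delta,1)}f_2 .\tag{A2}
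$$

For type (a), any $c$ close enough to $\delta$ works. For type (b), any small $c$ works, because $f_2\to\infty$ and the analytic function $h$ is constant on no interval. Fix $p<p'<c$ with $h(p)<h(p')$.

*Region $y\le\delta$.* The integrand is nonnegative, so we may keep only $x<p$ and $p'<y<c$. For large $s$,

$$
h(y)^s-h(x)^s\ge h(p')^s-h(p)^s\ge\tfrac12h(p')^s\ge\tfrac12h(x)^s .
$$

Also $f_2(y)\ge L$. This region therefore contributes at least

$$
C_1L^s\int_0^pq f_1^s\,dx,\qquad C_1=\tfrac12[w(p')-w(p)]\int_{p'}^cq\,dy>0 .\tag{A3}
$$

For either type there is $p_0\in(0,p]$ with $\inf_{(0,p_0)}f_1\ge\sup_{[p,1)}f_1$. Hence

$$
\int_p^1qf_1^s\,dx\le \frac1{Q(p_0)}\int_0^pqf_1^s\,dx .
$$

It follows that Eq. (A3) is at least $C_2L^sZ_1(s)$, with $C_2>0$ independent of $s$.

*Region $y>\delta$.* Drop the positive term $h(y)^s$ and use $f_2(y)\le M$. This region contributes at least $-[w(1)-w(0)]M^sZ_1(s)$.

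Adding the two regions gives

$$
D(s)\ge Z_1(s)\left\{C_2L^s-[w(1)-w(0)]M^s\right\}.
$$

By Eq. (A2), this is positive for large $s$. ∎

### B. Proof of Theorem 2

The profiles in Eq. (7) are tame and of type (b). They satisfy $f\le C\ln(e/x)$, so $\int q\,\Phi(tf)\,dx$ is finite for small $t>0$. The finite-range condition therefore holds.

Let $K$ be the parameter box. On a small complex neighborhood of $K$, $\mathrm{NN}(x)$ is holomorphic in the parameters. It is also bounded and has a small imaginary part, uniformly for $x\in[0,1]$.

For $x\ge\frac12$ the profile remains bounded. For $x\le\frac12$ we have $\mathrm{Re}(a_jf)>0$, so $|e^{a_jtf}|\le1$ for $t\le0$. The Bessel factors are bounded by $\exp\big(C\sqrt{\ln(e/x)}\big)$, whose square is integrable against $x^{a-1}$.

By dominated convergence, $F(t)$, $A(t)$ and the left side of Eq. (8) are analytic in the parameters near $K$, or near $K\times K$ for a pair of GPDs.

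Consider the ideal generated by the functions $F(t)-\tilde F(t)$ and $A(t)-\tilde A(t)$ for all $t\in I$. The ring of functions analytic near a compact box is Noetherian [22]. Finitely many values $t_i$ therefore generate the whole ideal. A similar finiteness argument is used for system identification in Ref. [23].

If the right side of Eq. (8) vanishes, the FFs thus agree on all of $I$. By Theorem 1 the left side vanishes too.

The Łojasiewicz inequality [24] states that if $g_1,g_2$ are analytic near a compact box, and $g_1$ vanishes wherever $g_2$ does in the box, then $|g_1|\le C|g_2|^\nu$ there for some $C,\nu>0$. This gives Eq. (8). ∎

### C. A solvable case and the need for tameness

Take $q=ax^{a-1}$ and $\lambda=1+1/a$. Then $u=a\ln(1/x)$ and $u(Tx)=u(x)/\lambda$. The GPD $H_\eta$ of Eq. (5) has $B\propto u^\eta$ and satisfies Eq. (12) with $k=\lambda^\eta$. Both of its FFs are exact monopoles. For this PDF, a positive solution with two exact monopoles therefore exists for every $1<k\le\lambda$.

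Poisson summation of $S=\sum_n\lambda^{-n\eta}e^{-u\lambda^{-n}}$ gives

$$
\frac{B}{B_*}=1+2\,\mathrm{Re}\sum_{j\ge1}\frac{\Gamma(\eta-ij\tau)}{\Gamma(\eta)}\,u^{ij\tau},\qquad\tau=\frac{2\pi}{\ln\lambda}.\tag{C1}
$$

For $a=3/4$ and $\eta=1$, the oscillation has amplitude $2\sqrt{\pi\tau/\sinh\pi\tau}\simeq1.2\times10^{-4}$.

Now set $\eta=1$, $f_1=B/4$ and $f_2=B_*/4$. Both profiles are decreasing and solve Eq. (12), but their ratio oscillates infinitely often. Let $X'$ be an independent copy of $X$, and choose the shapes $Y_1\propto f_2(X')$ and $Y_2\propto f_1(X')$.

In both GPDs, $b^2$ is distributed as the same multiple of $f_1(X)f_2(X')$, so they have the same $F$. The range is finite because $b\le C[u(X)+u(X')]$. By Theorem 3, both GPDs satisfy Eq. (9) with the same $k$, so they also have the same $A$. Yet $f_1\ne f_2$. Theorem 1 therefore fails without tameness.
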